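\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\osc}{osc}

\title{When the Sobolev norm is exactly a Marcinkiewicz quasi-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equivalence found by Brezis, Van Schaftingen and Yung between $\|\nabla u\|_{L^p(\R^N)}$ and the weak $L^p$ quasi-norm of a difference quotient is an identity when $N\ge 2$ and $p\ge N/(N-1)$. The same identity holds on all convex domains and on all complete manifolds of nonnegative Ricci curvature. For the other exponents it holds up to a factor $1+O(1/N)$, and it fails on the line when $p$ is close to $1$. We also find the sharp form of the associated weak Gagliardo--Nirenberg inequality for $p\ge 1+1/N$.
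\end{abstract}

\maketitle

\section{Introduction}

Brezis, Van Schaftingen and Yung \cite[Theorem 1.1]{BVY} discovered that, for all $u\in C^\infty_c(\R^N)$ and $1\le p<\infty$,
\begin{equation}\label{eq_BVY}
c(N)\,\|\nabla u\|_{L^p(\R^N)}^p
\le \Biggl[\frac{u(x)-u(y)}{|x-y|^{\frac Np+1}}\Biggr]_{M^p(\R^N\times\R^N)}^p
\le C(N)\,\|\nabla u\|_{L^p(\R^N)}^p ,
\end{equation}
with positive constants $c(N)$ and $C(N)$. The middle term is given by the Marcinkiewicz, or weak $L^p$, quasi-norm
\[
[F]_{M^p(\R^N\times\R^N)}^p\defeq\sup_{\lambda>0}\lambda^p\,\mathcal L^{2N}\bigl(\{|F|>\lambda\}\bigr).
\]
In \cite{Lorentz} the same authors used \eqref{eq_BVY} to repair several false inequalities of Sobolev and Gagliardo--Nirenberg type.

The two halves of \eqref{eq_BVY} have different origins. The lower bound comes from an exact computation \cite[Theorem 1.2]{BVY}: if the supremum over $\lambda$ is replaced by the limit as $\lambda\to\infty$, then the middle term becomes $\frac{k(p,N)}{N}\|\nabla u\|_{L^p}^p$, where
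\[
k(p,N)\defeq\int_{\Sph}|\omega_1|^p\dif\omega .
\]
This limit only sees pairs $(x,y)$ that are infinitesimally close. The upper bound concerns all scales. It comes from the Vitali covering lemma or, when $p>1$, from the maximal theorem, and both arguments lose a factor.

One may thus ask what the quasi-norm in \eqref{eq_BVY} really measures. Our main result is that, for $p\ge N/(N-1)$, it measures the Sobolev energy and nothing else.

\begin{theorem}\label{thm_main}
Let $N\ge2$ and $\frac N{N-1}\le p<\infty$. Then
\begin{equation}\label{eq_main}
\Biggl[\frac{u(x)-u(y)}{|x-y|^{\frac Np+1}}\Biggr]_{M^p(\R^N\times\R^N)}^p
=\frac{k(p,N)}{N}\int_{\R^N}|\nabla u|^p,\qquad\forall u\in L^1_{\mathrm{loc}}(\R^N),
\end{equation}
where the right-hand side is $+\infty$ if $\nabla u\notin L^p$.
\end{theorem}

In other words, the normalized difference quotient is an \emph{isometry} from the homogeneous Sobolev space into weak $L^p$. Recall that the quasi-norm of $M^p$ does not satisfy the triangle inequality. On difference quotients it does, by Theorem~\ref{thm_main}, and for $p=2$ and every $N\ge2$ it even satisfies the parallelogram law. Unlike the formulae of Bourgain, Brezis and Mironescu \cite{BBM} and of Nguyen \cite{Nguyen}, the identity \eqref{eq_main} is not only asymptotic: it gives a sharp bound on every level set of the difference quotient.

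\medskip

Theorem~\ref{thm_main} belongs to a family of identities. Let $\Omega\subseteq\R^N$ be open, let $1\le p<\infty$ and $\gamma>0$, and denote by $\dot W^{1,p}(\Omega)$ the space of $u\in L^1_{\mathrm{loc}}(\Omega)$ with $\nabla u\in L^p(\Omega)$. Following Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY}, set
\begin{equation}\label{eq_def}
\begin{gathered}
E_\lambda(u)\defeq\bigl\{(x,y)\in\Omega\times\Omega : |u(x)-u(y)|>\lambda|x-y|^{1+\frac\gamma p}\bigr\},\\
\Phi_\lambda(u;\Omega)\defeq\lambda^p\iint_{E_\lambda(u)}|x-y|^{\gamma-N}\dif x\dif y .
\end{gathered}
\end{equation}
The quantity in \eqref{eq_BVY} is $\sup_{\lambda>0}\Phi_\lambda(u;\R^N)$ with $\gamma=N$.

\begin{theorem}\label{thm_gamma}
Let $N\ge1$, $1<p<\infty$ and $\gamma\ge\frac p{p-1}$, and let $\Omega\subseteq\R^N$ be open and convex. Then
\begin{equation}\label{eq_gamma}
\sup_{\lambda>0}\Phi_\lambda(u;\Omega)=\frac{k(p,N)}{\gamma}\int_\Omega|\nabla u|^p,\qquad\forall u\in\dot W^{1,p}(\Omega).
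\end{equation}
The supremum is not attained unless $u$ is constant.
\end{theorem}

The proofs of Theorems~\ref{thm_main} and~\ref{thm_gamma} are in Section~\ref{sec_main}. They use neither coverings nor maximal functions. We measure the total amount by which the increments of length $r$ exceed the threshold $\lambda r^{1+\gamma/p}$, and we differentiate this quantity with respect to $r$.

Much is known about $\Phi_\lambda$ as $\lambda\to\infty$. Its behaviour on Sobolev and $BV$ functions is studied in \cite{BSVY,Poliakovsky,Picenni,Lahti}. A $\Gamma$-liminf estimate, which answers \cite[Open Problem 1]{Lorentz}, is due to Gobbino and Picenni \cite{GP}, and the existence of the $\Gamma$-limit is due to Lin, Yang, Yang, Yuan and Zhang \cite{LYYYZ}; see \cite{Picenni2} for a recent account. The upper bound on the supremum has been extended to families of operators \cite{DM}, to metric measure spaces \cite{DLYYZ}, and to pairs of weights on convex domains \cite{PSSY}. To our knowledge, all these upper bounds hold only up to a multiplicative constant. The closest sharp result at a fixed level $\lambda$ that we know goes in the opposite direction: it is Lahti's lower bound \cite{Lahti} for monotone functions on the line when $p=1$.

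\medskip

Outside the range of Theorem~\ref{thm_gamma}, and in particular for $p=1$, the identity is never far from being true. Define
\[
K(\gamma)\defeq\min\biggl\{\frac{\gamma\log2}{1-2^{-\gamma}},\ \frac{\gamma}{(\gamma+1-\log4)_+}\biggr\},
\]
with the convention $\gamma/0=+\infty$.

\begin{theorem}\label{thm_near}
Let $N\ge1$, $1\le p<\infty$ and $\gamma>0$, and let $\Omega\subseteq\R^N$ be open and convex. Then for every $u\in\dot W^{1,p}(\Omega)$,
\begin{equation}\label{eq_near}
\frac{k(p,N)}{\gamma}\int_\Omega|\nabla u|^p\le\sup_{\lambda>0}\Phi_\lambda(u;\Omega)\le K(\gamma)\,\frac{k(p,N)}{\gamma}\int_\Omega|\nabla u|^p .
\end{equation}
Moreover $K(\gamma)<\frac32$ for all $\gamma>0$, and $K(\gamma)<1+\frac1\gamma$ for $\gamma\ge1$.
\end{theorem}

Thus the two sides of \eqref{eq_main} differ on $\dot W^{1,p}(\R^N)$ by a factor less than $1+\frac1N$, for all $N\ge1$ and $p\ge1$. The covering argument of \cite{BVY} loses a factor exponential in $N$. Theorem~\ref{thm_near} is proved in Section~\ref{sec_near}.

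One might now suspect that \eqref{eq_gamma} always holds. We show in Section~\ref{sec_fail} that it does not.

\begin{theorem}\label{thm_fail}
Let $1\le p<\infty$ and $\gamma>0$. Assume that either
\begin{itemize}
\item[(a)] $N=1$ and $\gamma(p-1)\le\frac p5$, or
\item[(b)] $N=2$, $p=1$ and $\gamma>3$.
\end{itemize}
Then there exist $u\in C^\infty_c(\R^N)$ and $\lambda>0$ such that
\begin{equation}\label{eq_fail}
\Phi_\lambda(u;\R^N)>\frac{k(p,N)}\gamma\int_{\R^N}|\nabla u|^p .
\end{equation}
\end{theorem}

On the line, the threshold $\frac p{p-1}$ of Theorem~\ref{thm_gamma} is therefore correct up to a factor $5$, and \eqref{eq_main} is false for $1\le p\le\frac54$. We do not know whether \eqref{eq_main} holds when $N\ge2$ and $p<\frac N{N-1}$, or when $N=1$ and $p$ is large.

\medskip

Next we consider the weak Gagliardo--Nirenberg inequality between $L^\infty$ and $\dot W^{1,1}$ \cite[Theorem 4]{Lorentz}. Here the candidates for optimality are characteristic functions, for which the factor $\frac1N$ in the limit formula is replaced by $\frac1{N+1}$ \cite[Lemma 3.6]{BSVY}. We determine exactly when this constant is the right one. We write $\osc u\defeq\sup u-\inf u$.

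\begin{theorem}\label{thm_GN}
Let $N\ge1$ and $1\le p<\infty$. The inequality
\begin{equation}\label{eq_GN}
\Biggl[\frac{u(x)-u(y)}{|x-y|^{\frac{N+1}p}}\Biggr]_{M^p(\R^N\times\R^N)}^p
\le\frac{k(1,N)}{N+1}\,(\osc u)^{p-1}\int_{\R^N}|\nabla u|,\qquad\forall u\in C^\infty_c(\R^N),
\end{equation}
holds if and only if $p\ge1+\frac1N$. In that case the constant is optimal.
\end{theorem}

The proof is in Section~\ref{sec_GN}. It also shows that the best constant in the weak fractional Sobolev inequality
\begin{equation}\label{eq_GS}
\Biggl[\frac{u(x)-u(y)}{|x-y|^{\frac2p}}\Biggr]_{M^p(\R\times\R)}\le C\,\|u'\|_{L^1(\R)},\qquad\forall u\in C^\infty_c(\R),
\end{equation}
is $C=2^{\frac1p-1}$ for every $p\ge2$. Inequality \eqref{eq_GS} is \cite[Theorem 3]{Lorentz}; the case $p=2$ goes back to Greco and Schiattarella \cite{GS}.

\medskip

Finally, the identity does not depend on the dilations or the translations of $\R^N$. On a Riemannian manifold $X$ of dimension $N$, define $\Phi_\lambda(u;X)$ by \eqref{eq_def}, using the Riemannian distance and volume.

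\begin{theorem}\label{thm_Ricci}
Let $X$ be a complete connected Riemannian manifold of dimension $N$ with nonnegative Ricci curvature. Let $1\le p<\infty$ and $\gamma>0$, and let $u\in C^1(X)$ with $\nabla u\in L^p$. Then \eqref{eq_near} holds with $\Omega=X$. If $\gamma(p-1)\ge p$, then so does \eqref{eq_gamma}.
\end{theorem}

An analogue of the equivalence \eqref{eq_BVY} on such manifolds was obtained by Dai, Lin, Yang, Yuan and Zhang \cite{DLYYZ}. Theorem~\ref{thm_Ricci} is proved in Section~\ref{sec_Ricci}.

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_gamma}}\label{sec_main}

Throughout the paper we set
\[
b\defeq\frac\gamma p\qquad\text{and}\qquad\kappa\defeq b(p-1),
\]
so that $\kappa+b=\gamma$. The assumption of Theorem~\ref{thm_gamma} reads $\kappa\ge1$. Given a nonnegative function $f\in L^p(\R)$ and $r>0$, let
\[
S_rf(x)\defeq\int_x^{x+r}f\qquad\text{and}\qquad G_r=G_r(f)\defeq\{x\in\R : S_rf(x)>r^{1+b}\}.
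\]
We denote by $|G|$ the Lebesgue measure of a set $G$. Both theorems rest on the following inequality.

\begin{proposition}\label{prop_line}
Assume that $\kappa\ge1$. For every nonnegative $f\in L^p(\R)$,
\begin{equation}\label{eq_line}
\gamma\int_0^\infty r^{\gamma-1}|G_r|\dif r\le\int_\R f^p,
\end{equation}
and the inequality is strict unless $f=0$ almost everywhere.
\end{proposition}

To prove it we compare the two functions
\[
H(r)\defeq\int_\R\bigl(S_rf(x)-r^{1+b}\bigr)_+\dif x\qquad\text{and}\qquad P(t)\defeq\int_\R\bigl(f(x)-t\bigr)_+\dif x .
\]
Note that $P(t)<\infty$ for $t>0$, because $t^{p-1}(f-t)_+\le f^p$.

\begin{lemma}\label{lem_H}
Let $p\ge1$ and $b>0$, and let $f\in L^p(\R)$ be nonnegative. Then
\begin{equation}\label{eq_Jensen}
0\le H(r)\le rP(r^b),\qquad\forall r>0 .
\end{equation}
Moreover, $H$ is locally absolutely continuous on $(0,\infty)$, and for almost every $r>0$,
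\begin{equation}\label{eq_Hprime}
H'(r)+b\,r^b|G_r|=\int_{G_r}\bigl(f(x+r)-r^b\bigr)\dif x=\int_{G_r}\bigl(f(x)-r^b\bigr)\dif x .
\end{equation}
\end{lemma}

\begin{proof}
We have $S_rf(x)-r^{1+b}\le\int_x^{x+r}(f-r^b)_+$, which gives \eqref{eq_Jensen} after integration in $x$. For each $x$, the function $r\mapsto(S_rf(x)-r^{1+b})_+$ is locally absolutely continuous, with derivative
\[
\one_{G_r}(x)\bigl(f(x+r)-(1+b)r^b\bigr).
\]
The $L^1(\mathrm{d}x)$ norm of this derivative is at most $P(r^b)+(2+b)r^b|G_r|$. This bound is locally bounded on $(0,\infty)$, since $\|S_rf\|_{L^p}\le r\|f\|_{L^p}$ and hence $|G_r|\le r^{-bp}\|f\|_{L^p}^p$. Fubini's theorem now gives the absolute continuity of $H$ and the first equality in \eqref{eq_Hprime}. The same argument applied to the formula
\[
H(r)=\int_\R\Bigl(\int_{y-r}^yf-r^{1+b}\Bigr)_+\dif y
\]
shows that the left-hand side of \eqref{eq_Hprime} is also equal to the last integral there.
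\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_line}]
By \eqref{eq_Hprime}, for almost every $r>0$,
\begin{equation}\label{eq_key}
H'(r)+b\,r^b|G_r|\le P(r^b).
\end{equation}
Multiply \eqref{eq_key} by $r^{\kappa-1}$, multiply the upper bound in \eqref{eq_Jensen} by $(\kappa-1)r^{\kappa-2}$, and add. This is the step that requires $\kappa\ge1$. We obtain
\begin{equation}\label{eq_ode}
\bigl(r^{\kappa-1}H(r)\bigr)'+b\,r^{\gamma-1}|G_r|\le\kappa\,r^{\kappa-1}P(r^b).
\end{equation}
Put $t=r^b$, so that $r^\kappa=t^{p-1}$. By \eqref{eq_Jensen} and dominated convergence (recall that $p>1$),
\[
0\le r^{\kappa-1}H(r)\le\int_\R t^{p-1}(f-t)_+\longrightarrow0\qquad\text{as }r\to0 .
\]
Integrating \eqref{eq_ode}, and discarding the nonnegative boundary term at the upper endpoint, we find
\[
b\int_0^\infty r^{\gamma-1}|G_r|\dif r\le\int_0^\infty(p-1)\,t^{p-2}P(t)\dif t=\frac1p\int_\R f^p .
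\]
Since $bp=\gamma$, this is \eqref{eq_line}.

Suppose that equality holds in \eqref{eq_line}. Then \eqref{eq_key} is an equality for almost every $r$, so both integrals in \eqref{eq_Hprime} are equal to $P(r^b)$. Also $|\{f=r^b\}|=0$ for all but countably many $r$. Hence, for almost every $r$, the sets $G_r+r$ and $G_r$ both coincide with $\{f>r^b\}$ up to null sets. The set $\{f>r^b\}$ is then $r$-periodic and of finite measure, and so it is negligible. It follows that $f=0$ almost everywhere.
\end{proof}

The matching lower bound is the easy half of the limit formula of \cite{BVY,BSVY}. We include the argument because we need it on arbitrary open sets.

\begin{lemma}\label{lem_lower}
Let $p\ge1$ and $\gamma>0$, let $\Omega\subseteq\R^N$ be open, and let $u\in\dot W^{1,p}(\Omega)$. Then
\[
\liminf_{\lambda\to\infty}\Phi_\lambda(u;\Omega)\ge\frac{k(p,N)}\gamma\int_\Omega|\nabla u|^p .
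\]
\end{lemma}

\begin{proof}
In polar coordinates,
\begin{equation}\label{eq_polar}
\Phi_\lambda(u;\Omega)=\int_{\Sph}\int_\Omega\lambda^p\int_0^\infty\one_{E_\lambda(u)}(x,x+r\omega)\,r^{\gamma-1}\dif r\dif x\dif\omega .
\end{equation}
Fix $\omega$. The integral in $(x,r)$ does not depend on the representative of $u$, so we may assume that $u$ is locally absolutely continuous on almost every line parallel to $\omega$. Then $(u(x+r\omega)-u(x))/r\to\omega\cdot\nabla u(x)$ as $r\to0$, for almost every $x$. Take such an $x$, and let $0<a<|\omega\cdot\nabla u(x)|$. If $\lambda$ is large, then $(x,x+r\omega)\in E_\lambda(u)$ for all $0<r<(a/\lambda)^{1/b}$, and these $r$ contribute $a^p/\gamma$ to the integrand. We conclude by Fatou's lemma and the identity
\begin{equation}\label{eq_k}
\int_{\Sph}|\omega\cdot\xi|^p\dif\omega=k(p,N)\,|\xi|^p,\qquad\forall\xi\in\R^N. \qedhere
\end{equation}
\end{proof}

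\begin{proof}[Proof of Theorem~\ref{thm_gamma}]
As in \cite{BVY}, we use the method of rotations. Fix $\lambda>0$. For $\omega\in\Sph$ and $z\in\omega^\perp$, let
\[
f_{\omega,z}(s)\defeq\lambda^{-1}|\omega\cdot\nabla u(z+s\omega)|\quad\text{if }z+s\omega\in\Omega,\qquad f_{\omega,z}(s)\defeq0\quad\text{otherwise}.
\]
Since $\Omega$ is convex, for every $\omega$ and almost every $(z,s,r)$ such that $z+s\omega$ and $z+(s+r)\omega$ lie in $\Omega$, we have
\[
|u(z+(s+r)\omega)-u(z+s\omega)|\le\lambda\,S_rf_{\omega,z}(s).
\]
Hence \eqref{eq_polar} gives, for any $p\ge1$ and $\gamma>0$,
\begin{equation}\label{eq_rot}
\Phi_\lambda(u;\Omega)\le\lambda^p\int_{\Sph}\int_{\omega^\perp}\int_0^\infty r^{\gamma-1}|G_r(f_{\omega,z})|\dif r\dif z\dif\omega .
\end{equation}
When $\kappa\ge1$, Proposition~\ref{prop_line} and \eqref{eq_k} yield
\[
\Phi_\lambda(u;\Omega)\le\frac1\gamma\int_{\Sph}\int_\Omega|\omega\cdot\nabla u|^p\dif x\dif\omega=\frac{k(p,N)}\gamma\int_\Omega|\nabla u|^p .
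\]
If $u$ is not constant, then $f_{\omega,z}\ne0$ for a set of $(\omega,z)$ of positive measure, and the inequality is strict. Lemma~\ref{lem_lower} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The condition $p\ge\frac N{N-1}$ is equivalent to $N\ge\frac p{p-1}$. If $\nabla u\in L^p$, we apply Theorem~\ref{thm_gamma} with $\gamma=N$ and $\Omega=\R^N$. For the remaining case we use \cite[Theorem 1.3]{BSVY}: if $p>1$, $\gamma>0$, $u\in L^1_{\mathrm{loc}}(\R^N)$ and $\sup_{\lambda>0}\Phi_\lambda(u;\R^N)<\infty$, then $\nabla u\in L^p$. Thus both sides of \eqref{eq_main} are infinite when $\nabla u\notin L^p$.
\end{proof}

\section{Proof of Theorem \ref{thm_near}}\label{sec_near}

The first expression in the definition of $K(\gamma)$ increases with $\gamma$, and the second is nonincreasing. Both are smaller than $1.48$ at $\gamma=\frac65$, so $K<\frac32$. For $\gamma\ge1$ the second one is smaller than $\gamma/(\gamma-\frac12)\le1+\frac1\gamma$. In view of Lemma~\ref{lem_lower} and \eqref{eq_rot}, the rest of Theorem~\ref{thm_near} follows from

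\begin{proposition}\label{prop_near}
Let $p\ge1$ and $\gamma>0$. For every nonnegative $f\in L^p(\R)$,
\[
\gamma\int_0^\infty r^{\gamma-1}|G_r|\dif r\le K(\gamma)\int_\R f^p .
\]
\end{proposition}

The proof compares the scales $r$ and $2r$. Halving of truncated differences appears in the proof of \cite[Theorem 2]{Lorentz} and, more recently, in \cite{DYYZ}. There it serves to bound level sets from below; here we use it to bound them from above.

\begin{proof}
By Jensen's inequality, $S_rf(x)>r^{1+\gamma/p}$ implies $S_r(f^p)(x)>r^{1+\gamma}$. We may therefore assume that $p=1$ and $b=\gamma$. For $r,m>0$, set
\[
e(r,m)\defeq|\{S_rf>m\}|,\qquad Q(r,m)\defeq\int_\R(S_rf-m)_+=\int_m^\infty e(r,s)\dif s .
\]
Since $S_{2r}f(x)=S_rf(x)+S_rf(x+r)$, we have
\begin{equation}\label{eq_sub}
Q(2r,2m)\le2\,Q(r,m).
\end{equation}
Let $h(r)\defeq H(r)/r=Q(r,r^{1+\gamma})/r$. By \eqref{eq_Jensen}, $0\le h\le\|f\|_{L^1}$.

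\smallskip
\emph{The first bound.} By \eqref{eq_sub} and the monotonicity of $e(r,\cdot)$,
\[
2H(r/2)\ge Q(r,2^{-\gamma}r^{1+\gamma})\ge H(r)+(1-2^{-\gamma})\,r^{1+\gamma}|G_r| .
\]
Divide by $r^2$ and integrate over $(\varepsilon,R)$. This gives
\[
(1-2^{-\gamma})\int_\varepsilon^Rr^{\gamma-1}|G_r|\dif r
\le\int_\varepsilon^R\bigl(h(r/2)-h(r)\bigr)\frac{\dif r}r
\le\int_{\varepsilon/2}^\varepsilon h(r)\frac{\dif r}r\le\|f\|_{L^1}\log2,
\]
and the first bound follows as $\varepsilon\to0$ and $R\to\infty$.

\smallskip
\emph{The second bound.} Let
\[
\Lambda(f)\defeq\sup_{\lambda>0}\ \lambda\int_0^\infty r^{\gamma-1}e(r,\lambda r^{1+\gamma})\dif r .
\]
The functional $\Lambda$ is positively homogeneous of degree one, and it is finite by the first bound applied to $f/\lambda$. As in Lemma~\ref{lem_H},
\[
Q(r,m)=\int_0^rq(\rho,m)\dif\rho,\qquad\text{where}\quad q(\rho,m)\defeq\int_{\{y\,:\,\int_{y-\rho}^yf>m\}}f(y)\dif y .
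\]
Since $f\ge0$, the function $q(\cdot,m)$ is nondecreasing. Together with \eqref{eq_sub}, this implies
\begin{equation}\label{eq_q}
r\,q(r,m)\le Q(2r,m)-Q(r,m)\le Q(r,m)+m\int_1^2e(2r,\tau m)\dif\tau .
\end{equation}
By \eqref{eq_Hprime}, $H'(r)+(1+\gamma)r^\gamma|G_r|=q(r,r^{1+\gamma})$. Using \eqref{eq_q} with $m=r^{1+\gamma}$, we obtain
\begin{equation}\label{eq_h}
h'(r)+(1+\gamma)\,r^{\gamma-1}|G_r|\le\int_1^2r^{\gamma-1}e(2r,\tau r^{1+\gamma})\dif\tau .
\end{equation}
The change of variable $\rho=2r$ shows that
\[
\int_0^\infty r^{\gamma-1}e(2r,\tau r^{1+\gamma})\dif r
=2^{-\gamma}\int_0^\infty\rho^{\gamma-1}e\bigl(\rho,2^{-1-\gamma}\tau\rho^{1+\gamma}\bigr)\dif\rho\le\frac{2\Lambda(f)}\tau .
\]
Integrating \eqref{eq_h}, we thus find
\[
(1+\gamma)\int_0^\infty r^{\gamma-1}e(r,r^{1+\gamma})\dif r\le\|f\|_{L^1}+\Lambda(f)\log4 .
\]
Apply this to $f/\lambda$, multiply by $\lambda$ and take the supremum over $\lambda$. Since $\Lambda(f)<\infty$, we conclude that $(1+\gamma-\log4)\Lambda(f)\le\|f\|_{L^1}$.
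\end{proof}

\section{Proof of Theorem \ref{thm_fail}}\label{sec_fail}

We perturb a linear function by an oscillation whose wavelength is comparable to the largest distance between interacting points. Let $\sigma(\rho)\defeq\frac{\sin\rho}\rho$, and define
\begin{gather*}
j(\rho)\defeq2\rho\,\sigma(\rho)\sigma'(\rho)-\kappa\bigl(1-\sigma(\rho)^2\bigr)=\frac{\sin2\rho}\rho-2\sigma(\rho)^2-\kappa\bigl(1-\sigma(\rho)^2\bigr),\\
J(R)\defeq\int_{\Sph}|\omega_1|^p\,j\bigl(R|\omega_1|^{1+\frac1b}\bigr)\dif\omega .
\end{gather*}

\begin{lemma}\label{lem_J}
If $J(R)>0$ for some $R>0$, then \eqref{eq_fail} holds for some $u\in C^\infty_c(\R^N)$ and some $\lambda>0$.
\end{lemma}

\begin{proof}
For $\rho\in[0,R]$ and $|\eta|$ small, consider the inequality
\begin{equation}\label{eq_implicit}
s^b<1+\eta\,\sigma(\rho s),\qquad s>0 .
\end{equation}
It holds when $s^b<1-|\eta|$ and fails when $s^b\ge1+|\eta|$. Near $s=1$, the difference between its two sides is strictly monotone in $s$. By the implicit function theorem, its solutions form an interval $(0,s(\eta,\rho))$, where $s$ is smooth and $s(0,\rho)=1$. Uniformly in $\rho\in[0,R]$, and with $\sigma$ and $\sigma'$ evaluated at $\rho$, we find successively
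\[
s=1+\frac{\sigma}b\,\eta+O(\eta^2),\qquad s^b=1+\sigma\eta+\frac{\rho\sigma\sigma'}b\,\eta^2+O(|\eta|^3),
\]
and, raising the last expansion to the power $p$,
\[
s^\gamma-(1+\eta)^p=p(\sigma-1)\,\eta+\frac p{2b}\,j(\rho)\,\eta^2+O(|\eta|^3).
\]
Set
\[
g(\eta)\defeq\int_{\Sph}|\omega_1|^p\,s\bigl(\eta,R|\omega_1|^{1+\frac1b}\bigr)^\gamma\dif\omega .
\]
Then
\[
\theta\defeq\frac1{2\pi}\int_0^{2\pi}\bigl(g(\varepsilon\cos t)-k(p,N)(1+\varepsilon\cos t)^p\bigr)\dif t=\frac{p}{4b}\,J(R)\,\varepsilon^2+O(\varepsilon^3).
\]
We fix a small $\varepsilon\in(0,\frac12)$ for which $\theta>0$.

Let $D$ be an open cube, and let $v\in C^\infty_c(\R^N)$ satisfy $v(x)=x_1$ on $D$. Choose a cube $D'\Subset D$ such that
\begin{equation}\label{eq_cubes}
\theta|D'|>2^pk(p,N)|D\setminus D'|,
\end{equation}
and a function $\chi\in C^\infty_c(D;[0,1])$ equal to $1$ near $\overline{D'}$. For $\delta>0$, let
\[
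u_\delta(x)\defeq v(x)+\chi(x)\,\frac{\varepsilon\delta}{2R}\sin\frac{2Rx_1}\delta,\qquad\lambda\defeq\delta^{-b}.
\]
For $z\in D'$ put $\eta(z)\defeq\varepsilon\cos(2Rz_1/\delta)$, so that $|\nabla u_\delta(z)|=1+\eta(z)$. If the two points $z\pm\frac r2\omega$ lie in $\{\chi=1\}$, then
\[
\bigl|u_\delta(z+\tfrac r2\omega)-u_\delta(z-\tfrac r2\omega)\bigr|=r|\omega_1|\Bigl(1+\eta(z)\,\sigma\Bigl(\frac{Rr|\omega_1|}\delta\Bigr)\Bigr).
\]
Write $r=\delta|\omega_1|^{1/b}s$. This pair of points belongs to $E_\lambda(u_\delta)$ exactly when \eqref{eq_implicit} holds with $\eta=\eta(z)$ and $\rho=R|\omega_1|^{1+1/b}$. The corresponding values of $r$ are $O(\delta)$. Hence, for small $\delta$,
\[
\gamma\,\Phi_\lambda(u_\delta;D)\ge\int_{D'}g(\eta(z))\dif z .
\]
For small $\delta$ we also have $|\nabla u_\delta|\le2$ on $D$. Outside $\overline D$ we have $u_\delta=v$, and we apply Lemma~\ref{lem_lower} to $v$ on $\R^N\setminus\overline D$. Adding the two contributions, we obtain
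\[
\liminf_{\delta\to0}\Bigl(\gamma\,\Phi_\lambda(u_\delta;\R^N)-k(p,N)\int_{\R^N}|\nabla u_\delta|^p\Bigr)\ge\theta|D'|-2^pk(p,N)|D\setminus D'| .
\]
The right-hand side is positive by \eqref{eq_cubes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_fail} in case \textup{(a)}]
Here $J=2j$ and $\kappa\le\frac15$. At $R=\frac{7\pi}6$,
\[
\frac{\sin2R}R=\frac{3\sqrt3}{7\pi}>0.236\qquad\text{and}\qquad\sigma(R)^2=\frac9{49\pi^2}<0.019 .
\]
Therefore $j(R)>0.236-\frac15-\frac95\cdot0.019>0$, and Lemma~\ref{lem_J} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_fail} in case \textup{(b)}]
Here $\kappa=0$ and $b=\gamma$. Let $\beta\defeq\frac{2\gamma}{\gamma+1}$, so that $\frac32<\beta<2$. The substitution $s=|\omega_1|^{1+1/\gamma}$ gives
\[
J(R)=2\beta\int_0^1\frac{s^{\beta-1}}{\sqrt{1-s^\beta}}\Bigl(\frac{\sin2Rs}{Rs}-2\sigma(Rs)^2\Bigr)\dif s .
\]
We let $R\to\infty$. Since $\sigma(\rho)^2\le\min\{1,\rho^{-2}\}$ and $\beta<2$, the term containing $\sigma^2$ contributes $O(R^{-\beta})$. For the other term, write
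\[
\frac{s^{\beta-2}}{\sqrt{1-s^\beta}}=\frac1{\sqrt{\beta(1-s)}}+w(s).
\]
On $(0,1)$ we have $|w(s)|\le Cs^{\beta-2}$ and $|w'(s)|\le Cs^{\beta-3}(1-s)^{-1/2}$. We estimate directly on $(0,\frac1R)$ and integrate by parts on $(\frac1R,1)$, to get $\int_0^1w(s)\sin(2Rs)\dif s=O(R^{1-\beta})$. Finally, by the Fresnel integrals,
\[
\int_0^1\frac{\sin2Rs}{\sqrt{1-s}}\dif s=\sqrt{\frac\pi{2R}}\,\sin\Bigl(2R-\frac\pi4\Bigr)+O(R^{-1}).
\]
Altogether,
\[
J(R)=\sqrt{2\pi\beta}\;R^{-3/2}\sin\Bigl(2R-\frac\pi4\Bigr)+O(R^{-\beta}).
\]
Since $\beta>\frac32$, the function $J$ takes positive values, and Lemma~\ref{lem_J} applies.
\end{proof}

None of these examples has $\gamma=N\ge2$. This leaves

\begin{openproblem}
Does \eqref{eq_main} hold on $\dot W^{1,p}(\R^N)$ when $N\ge2$ and $1\le p<\frac N{N-1}$? Does it hold when $N=1$ and $p=2$?
\end{openproblem}

By case (a), a positive answer for $p=1$ cannot be obtained by treating each line separately.

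\section{Proof of Theorem \ref{thm_GN}}\label{sec_GN}

In this section we cannot replace a function on the line by the primitive of the modulus of its derivative, since this would increase the oscillation. Instead we count the crossings of each level, as in Banach's indicatrix formula.

\begin{lemma}\label{lem_cross}
Let $N\ge1$, and let $v\in C^\infty_c(\R)$ satisfy $\osc v\le1$. Then
\[
\int_0^\infty r^{N-1}\bigl|\{x\in\R : v(x+r)-v(x)>r^N\}\bigr|\dif r\le\frac1{N+1}\int_\R(v')_+ .
\]
\end{lemma}

\begin{proof}
For fixed $x$ we substitute $s=v(x)+r^N$. The left-hand side becomes $\frac1N\int_\R|Y_s|\dif s$, where
\[
Y_s\defeq\bigl\{x\in\R : v(x)<s<v\bigl(x+(s-v(x))^{1/N}\bigr)\bigr\}.
\]
Consider the components $I$ of $\{v<s\}$ whose right endpoint is finite, and call $\sup_I(s-v)$ the depth of $I$. The depths have sum at most $\int_\R(v')_+$. We can thus list them as $d_1(s)\ge d_2(s)\ge\dotsb$, completing the list with zeros if it is finite. Every point of $Y_s$ lies in one of these components, within distance $d^{1/N}$ of its right endpoint, where $d$ is its depth. Hence
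\begin{equation}\label{eq_depth}
|Y_s|\le\sum_{n\ge1}d_n(s)^{1/N}.
\end{equation}

Let $A_n$ be the set of levels $t$ for which there exist $x_1<y_1<\dots<x_n<y_n$ with $v(x_i)<t<v(y_i)$ for all $i$. This set is open and contained in the range of $v$, so its components have length at most $1$. If $t\in A_n$ is a regular value of $v$, then there are at least $n$ points where $v=t$ and $v'>0$. By Sard's theorem and the area formula,
\begin{equation}\label{eq_Banach}
\sum_{n\ge1}|A_n|\le\int_\R(v')_+ .
\end{equation}

In each of the $n$ deepest components, $v$ crosses upwards every level in $(s-d_n(s),s)$. This interval is therefore contained in $A_n$. Consequently, if $d_n(s)>0$, then there is a component $(\alpha,\beta)$ of $A_n$ such that $s\in(\alpha,\beta]$ and $d_n(s)\le s-\alpha$. Since $\beta-\alpha\le1$,
\[
\int_\alpha^\beta(s-\alpha)^{1/N}\dif s\le\frac N{N+1}(\beta-\alpha).
\]
Summing over the components and over $n$, we deduce from \eqref{eq_depth} that
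\[
\int_\R|Y_s|\dif s\le\frac N{N+1}\sum_{n\ge1}|A_n| ,
\]
and we conclude by \eqref{eq_Banach}.
\end{proof}

\begin{proof}[Proof of \eqref{eq_GN} when $p\ge1+\frac1N$]
By homogeneity we may assume that $\osc u=1$. After a dilation of $\R^N$, it is enough to estimate the level set corresponding to $\lambda=1$. Since $|u(x)-u(y)|\le1$ and $p\ge\frac{N+1}N$,
\[
|u(x)-u(y)|^p>|x-y|^{N+1}\quad\Longrightarrow\quad|u(x)-u(y)|>|x-y|^N .
\]
Write $y=x+r\omega$, and apply Lemma~\ref{lem_cross} to the restrictions of $u$ and of $-u$ to every line parallel to $\omega$. This yields
\[
\mathcal L^{2N}\bigl(\{|u(x)-u(y)|>|x-y|^N\}\bigr)\le\frac1{N+1}\int_{\Sph}\int_{\R^N}|\omega\cdot\nabla u|\dif x\dif\omega ,
\]
and \eqref{eq_GN} follows from \eqref{eq_k}.
\end{proof}

The remaining assertions of Theorem~\ref{thm_GN} are contained in

\begin{lemma}\label{lem_opt}
Let $p\ge1$, and assume that \eqref{eq_GN} holds with a constant $C$ in place of $\frac{k(1,N)}{N+1}$. Then $C\ge\frac{k(1,N)}{N+1}$, with strict inequality if $p<1+\frac1N$.
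\end{lemma}

\begin{proof}
By mollification and Fatou's lemma, the inequality extends to compactly supported Lipschitz functions. For $\delta>0$ let $w_\delta(t)\defeq\min\{t_+/\delta,1\}$. We take $\lambda=1$ and
\begin{equation}\label{eq_test}
u(x)=w_\delta(L-|x|),\qquad L>\delta .
\end{equation}
Then $\osc u=1$, and $\int|\nabla u|\sim|\Sph|L^{N-1}$ as $L\to\infty$. We divide the inequality by $|\Sph|L^{N-1}$, use polar coordinates in $x$ with $|x|=L-t$, and let $L\to\infty$. Fatou's lemma gives
\begin{equation}\label{eq_Clower}
\begin{split}
C&\ge\mathcal L^{1+N}\bigl(\{(t,h)\in\R\times\R^N : |w_\delta(t+h_1)-w_\delta(t)|^p>|h|^{N+1}\}\bigr)\\
&=\int_{\Sph}|\omega_1|\,\varphi\Bigl(\frac\delta{|\omega_1|}\Bigr)\dif\omega .
\end{split}
\end{equation}
Here $\varphi(d)$ is the integral of $(y-x)^{N-1}$ over the set of real numbers $x<y$ such that $(w_d(y)-w_d(x))^p>(y-x)^{N+1}$.

Let $0<d\le1$ and $\alpha\defeq\frac{pN}{N+1}$. The pairs with $x<0$ and $y>d$ contribute to $\varphi(d)$ the amount
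\[
\int_d^1(r-d)\,r^{N-1}\dif r\ge\frac1{N+1}-\frac dN .
\]
The pairs with $x<0$ and $y=sd$, $0<s<1$, contribute at least
\[
\frac dN\int_0^1\bigl(s^\alpha-(sd)^N\bigr)\dif s\ge\frac d{N(1+\alpha)}-\frac{d^2}2 .
\]
By symmetry, so do the pairs with $0<x<d<y$. Hence
\[
\varphi(d)\ge\frac1{N+1}+c\,d-d^2,\qquad\text{where }c\defeq\frac{1-\alpha}{N(1+\alpha)} .
\]
Letting $\delta\to0$ in \eqref{eq_Clower}, we get $C\ge\frac{k(1,N)}{N+1}$ by Fatou's lemma.

If $p<1+\frac1N$, then $0<c<1$. We keep in \eqref{eq_Clower} only the directions with $\delta/|\omega_1|\le c/2$, and obtain
\[
C\ge\int_{\{|\omega_1|\ge2\delta/c\}}\Bigl(\frac{|\omega_1|}{N+1}+\frac{c\,\delta}2\Bigr)\dif\omega=\frac{k(1,N)}{N+1}+\frac{c\,\delta}2|\Sph|+o(\delta).
\]
For small $\delta$, this is larger than $\frac{k(1,N)}{N+1}$.
\end{proof}

\begin{remark}
When $N=1$, we have $k(1,1)=2$, and $\osc u\le\frac12\|u'\|_{L^1}$ for $u\in C^\infty_c(\R)$. Thus for $p\ge2$, \eqref{eq_GN} implies \eqref{eq_GS} with $C=2^{\frac1p-1}$. The functions \eqref{eq_test} satisfy $\osc u=\frac12\|u'\|_{L^1}$, so the proof of Lemma~\ref{lem_opt} shows that this constant is optimal.
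\end{remark}

\section{Proof of Theorem \ref{thm_Ricci}}\label{sec_Ricci}

We use two classical facts (see for example \cite{Chavel}). First, in geodesic polar coordinates $y=\exp_x(r\omega)$, which cover almost all of $X$ when $r$ stays below the cut distance, the volume element is $A(x,\omega,r)\dif r\dif\omega$, with $A/r^{N-1}\to1$ as $r\to0$. Since the Ricci curvature is nonnegative, Bishop's inequality gives $A\le r^{N-1}$. Second, the geodesic flow $(\phi_s)_{s\in\R}$ on the unit tangent bundle $SX$ preserves the Liouville measure $\mathrm{d}\mu=\mathrm{d}\omega\dif x$.

By the first fact, the proof of Lemma~\ref{lem_lower} applies with $\exp_x(r\omega)$ in place of $x+r\omega$. This gives the lower bound.

For the upper bound, fix $\lambda>0$ and set
\[
F(x,\omega)\defeq\lambda^{-1}|\langle\omega,\nabla u(x)\rangle|,\qquad
\Gamma_r\defeq\Bigl\{\zeta\in SX : \int_0^rF(\phi_s\zeta)\dif s>r^{1+b}\Bigr\}.
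\]
Integrating the derivative of $u$ along minimizing geodesics and using Bishop's inequality, we have
\begin{equation}\label{eq_Bishop}
\Phi_\lambda(u;X)\le\lambda^p\int_0^\infty r^{\gamma-1}\mu(\Gamma_r)\dif r .
\end{equation}
We now transfer the estimates on the line to the flow, by the method of Calder\'on \cite{Calderon}. Let $K\defeq1$ if $\kappa\ge1$, and $K\defeq K(\gamma)$ otherwise. Given $R,T>0$ and $\zeta\in SX$, let $f_\zeta(s)\defeq F(\phi_s\zeta)\one_{[0,T+R]}(s)$. For $0\le s\le T$ and $0<r\le R$, we have $s\in G_r(f_\zeta)$ if and only if $\phi_s\zeta\in\Gamma_r$. By Propositions~\ref{prop_line} and~\ref{prop_near},
\[
\gamma\int_0^Rr^{\gamma-1}\int_0^T\one_{\Gamma_r}(\phi_s\zeta)\dif s\dif r\le K\int_0^{T+R}F(\phi_s\zeta)^p\dif s .
\]
We integrate with respect to $\mu$ and use its invariance and \eqref{eq_k}:
\[
\gamma\,T\int_0^Rr^{\gamma-1}\mu(\Gamma_r)\dif r\le K\,(T+R)\,\frac{k(p,N)}{\lambda^p}\int_X|\nabla u|^p .
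\]
Divide by $T$, and let first $T\to\infty$ and then $R\to\infty$. In view of \eqref{eq_Bishop}, this is the required upper bound. \qed

\begin{remark}
The curvature assumption cannot simply be dropped. Let $X$ be the hyperbolic space of dimension $N\ge2$, and let $u\in C^\infty_c(X)$ be nonzero. For small $a>0$, the set $E_\lambda(u)$ contains all pairs $(x,y)$ at distance less than $(a/\lambda)^{1/(1+b)}$ such that $|u(x)|>a$ and $u(y)=0$. Since the volume of balls grows exponentially, $\Phi_\lambda(u;X)\to\infty$ as $\lambda\to0$.
\end{remark}

\end{document}
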